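\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\rtarr}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}

\title{The range of the characterization theorem for minimal atomic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker and May proved that a $p$-local spectrum or simply connected space of finite type is irreducible if and only if it is minimal atomic, and that the mod $p$ Hurewicz homomorphism decides when this happens. We extend their theorem to all bounded below $p$-local spectra, and to all connected $p$-local spaces with non-zero mod $p$ homology in the Hurewicz dimension. Neither finite type nor nilpotence is assumed. We also prove the theorem for integral spectra of finite type, although cores need not exist there. More precisely, for spectra of finite type localized at a non-empty set of primes $T$, the theorem holds if and only if $T$ has one element or is infinite. For simply connected spaces of finite type, and for arbitrary bounded below spectra, it holds if and only if $T$ has one element. Finally, we disprove the conjecture of Baker and May that $BoP$ is the only core of $MSU$: there are infinitely many.
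\end{abstract}

\maketitle

\section*{Introduction}

There are three ways to say that a homotopy type has nothing to spare. It may be irreducible, so that no smaller complex embeds in it on homotopy groups. It may be minimal atomic, that is, minimal among those complexes whose self-maps are controlled by the lowest homotopy group. Or its higher homotopy may be invisible to mod $p$ homology. Continuing work of Priddy \cite{Priddy} and of Hu, Kriz and May \cite{HKM}, Baker and May \cite{BM} proved that these conditions agree. They assume that everything is local at one prime, that everything is of finite type, and that spaces are simply connected. Baker, Gilmour and Reinhard \cite{BGR} carried the theory over to commutative $S$-algebras, again $p$-local and simply connected. We know of no earlier version of the theorem that removes any of the three hypotheses.

One would like to remove them all. At a single prime this is very nearly possible. Finite generation of the higher homotopy groups becomes a conclusion, and the fundamental group need not act nilpotently. For bounded below spectra no hypothesis remains. For spaces one condition on the lowest homotopy group remains, and it cannot be omitted.

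Localization is a more delicate matter. The $p$-local proof rests on finding a core, that is, an irreducible subobject, in every complex. Integrally, even $ku$ and $MU$ have none. The theorem is nevertheless true for integral spectra of finite type, and for a different reason: infinitely many primes force a rigidity on the rational homotopy of an atomic spectrum, and this rigidity passes to subobjects of finite index. With finitely many primes, but more than one, the theorem is false. For spaces it is false as soon as there are two primes.

We work with Postnikov towers rather than cells. The relation between irreducibility and $k$-invariants, under the original hypotheses, is the subject of an appendix by R.~Pereira to the published version of \cite{BM}; we cite that appendix from memory and use no result from it. The same point of view settles the uniqueness problem for cores of $MSU$ that was posed in \cite[\S7]{BM}. Numbered references to \cite{BM} are to the preprint of June 2002.

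\section{Definitions and statements of results}

Fix a non-empty set $T$ of primes, and let $R\subset\Q$ be obtained from $\Z$ by inverting the primes outside $T$. A \emph{complex} is a non-contractible object of one of the following two kinds. It may be a bounded below CW spectrum whose homotopy groups are $R$-modules. Or it may be a connected based space of CW homotopy type such that $\pi_n$ is an $R$-module for $n\geqslant2$ and every element of $\pi_1$ has a unique $q$th root for each prime $q\notin T$. When $T$ has more than one element, we only consider simply connected spaces. When $T=\{p\}$, our spaces include the nilpotent $p$-local spaces and the fiberwise localizations of spaces whose fundamental group is a $p$-group.

The \emph{Hurewicz dimension} $n_0$ of a complex $Y$ is the least $n$ such that $\pi_n(Y)\neq0$. We say that $Y$ has \emph{finite type} if each $\pi_n(Y)$ is a finitely generated $R$-module. We write $Y[n]$ for the $n$th Postnikov section, and $K(A,n)$ for an Eilenberg--Mac\,Lane space or spectrum, according to context. A group is \emph{locally cyclic} if its finitely generated subgroups are cyclic. The indecomposable locally cyclic groups are the non-zero subgroups of $\Q$ and of the groups $\Z/p^\infty$.

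\begin{defn}\label{defn:main}
Let $X$ and $Y$ be complexes with the same Hurewicz dimension $n_0$.
\begin{enumerate}
\item[(i)] A \emph{monomorphism} $X\rtarr Y$ is a map that is injective on all homotopy groups and on $H_{n_0}(-;\F_p)$ for all $p\in T$.
\item[(ii)] $Y$ is \emph{irreducible} if the only monomorphisms into it are equivalences.
\item[(iii)] $Y$ is \emph{atomic} if $\pi_{n_0}(Y)$ is locally cyclic and every self-map of $Y$ that is bijective on $\pi_{n_0}$ is an equivalence.
\item[(iv)] $Y$ is \emph{minimal atomic} if it is atomic and the only monomorphisms into it with atomic source are equivalences.
\item[(v)] $Y$ \emph{has no detectable homotopy} if
\begin{enumerate}
\item[(D1)] $\pi_{n_0}(Y)$ is indecomposable and locally cyclic;
\item[(D2)] $\pi_n(Y)$ is a finitely generated $R$-module for $n>n_0$;
\item[(D3)] the Hurewicz homomorphism $\pi_n(Y)\rtarr H_n(Y;\F_p)$ vanishes for $n>n_0$ and $p\in T$.
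\end{enumerate}
\item[(vi)] A \emph{core} of $Y$ is a monomorphism $X\rtarr Y$ such that $X$ has no detectable homotopy.
\end{enumerate}
\end{defn}

\begin{rems}
(i) A finitely generated $R$-module is locally cyclic exactly when it is a cyclic module. Thus, for the complexes considered in \cite{BM}, the first five notions agree up to equivalence with those of \cite[1.1]{BM}. By \cite[1.3, 1.10, 1.11]{BM}, so does the notion of a core.

(ii) Condition (D2) does not follow from the others. The wedge of the $T$-local sphere spectrum and $K(\Q,1)$ satisfies (D1) and (D3), but it is neither atomic nor irreducible.
\end{rems}

\begin{thm}[The characterization theorem]\label{thm:main}
Let $Y$ be a complex, and assume one of the following.
\begin{enumerate}
\item[(a)] $T=\{p\}$ and $Y$ is a spectrum.
\item[(b)] $T=\{p\}$ and $Y$ is a space with $H_{n_0}(Y;\F_p)\neq0$.
\item[(c)] $T$ is infinite and $Y$ is a spectrum of finite type.
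\end{enumerate}
Then these three conditions are equivalent.
\begin{enumerate}
\item[(i)] $Y$ is irreducible.
\item[(ii)] $Y$ is minimal atomic.
\item[(iii)] $Y$ has no detectable homotopy.
\end{enumerate}
\end{thm}

The theorem of Baker and May \cite[1.3]{BM} is the part of (a) and (b) in which $Y$ has finite type and, if a space, is simply connected. The hypotheses that remain cannot be omitted.

\begin{thm}\label{thm:sharp}
If $T=\{p\}$, there is a simply connected irreducible space that is not atomic. If $T$ has at least two elements, each of the following classes contains a minimal atomic complex that is not irreducible:
\begin{enumerate}
\item[(i)] simply connected spaces of finite type;
\item[(ii)] spectra of finite type, provided that $T$ is finite;
\item[(iii)] spectra with two non-zero homotopy groups.
\end{enumerate}
\end{thm}

Together, these theorems determine the sets of primes for which the characterization is valid.

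\begin{cor}
The irreducible and the minimal atomic objects coincide among spectra of finite type if and only if $T$ has one element or is infinite. They coincide among all bounded below spectra, or among simply connected spaces of finite type, if and only if $T$ has one element.
\end{cor}

We divide the proof of Theorem \ref{thm:main} into three results. The first includes the homotopical Schur lemma and needs no hypothesis on $T$ or $Y$.

\begin{thm}\label{thm:Schur}
A complex with no detectable homotopy is irreducible and atomic, and therefore minimal atomic.
\end{thm}

Call a complex $Y$ \emph{admissible} if it is a spectrum, or a simply connected space with $\pi_{n_0}(Y)$ finitely generated over $R$, or a space as in Theorem \ref{thm:main}(b). The second result extends the existence theorem for cores of \cite{HKM} and \cite[1.9]{BM}.

\begin{thm}\label{thm:core}
An admissible complex $Y$ receives a monomorphism from a complex $X$ that satisfies \emph{(D1)} and \emph{(D2)}. If $T=\{p\}$, this monomorphism can be chosen to be a core.
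\end{thm}

The long exact sequence of homotopy groups gives the following way to shrink a complex.

\begin{lem}\label{lem:fiber}
Let $n>n_0$ and $p\in T$, and let $u\colon Y\rtarr K(\F_p,n)$ be non-zero on $\pi_n$. The map from the fiber of $u$ to $Y$ is a monomorphism. It is bijective on $\pi_i$ for $i\neq n$, and its image in $\pi_n(Y)$ has index $p$.
\end{lem}

\begin{cor}\label{cor:irr}
For any $T$, an admissible complex is irreducible if and only if it has no detectable homotopy. In particular, every irreducible spectrum is atomic.
\end{cor}
\begin{proof}
An admissible irreducible complex satisfies (D1) and (D2) by Theorem \ref{thm:core} and (D3) by Lemma \ref{lem:fiber}. The rest is Theorem \ref{thm:Schur}.
\end{proof}

The third result takes the place of cores when there are infinitely many primes.

\begin{thm}\label{thm:integral}
If $T$ is infinite, a minimal atomic spectrum of finite type has no detectable homotopy.
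\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In all three cases $Y$ is admissible. By Corollary \ref{cor:irr} and Theorem \ref{thm:Schur}, conditions (i) and (iii) are equivalent and imply (ii). Assume (ii). In cases (a) and (b), $Y$ has a core $X\rtarr Y$. Its source is atomic by Theorem \ref{thm:Schur}, so it is an equivalence and (iii) holds. In case (c), apply Theorem \ref{thm:integral}.
\end{proof}

Pengelley's spectrum $BoP$ is a core of $MSU$ at the prime $2$, and Baker and May conjectured that there is no other, up to equivalence \cite[\S7]{BM}.

\begin{thm}\label{thm:MSU}
At the prime $2$, there are cores $X_k\rtarr MSU$ for $k\geqslant2$ such that no two of the spectra $BoP,X_2,X_3,\dots$ are equivalent.
\end{thm}

Sections \ref{sec:Schur}, \ref{sec:core} and \ref{sec:integral} prove the three ingredients of Theorem \ref{thm:main}, and Section \ref{sec:sharp} constructs the counterexamples. Section \ref{sec:examples} illustrates the new cases of the theorem. The cores of $MSU$ are constructed in Section \ref{sec:MSU}.

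\section{The proof of Theorem \ref{thm:Schur}}\label{sec:Schur}

We first dispose of the lowest homotopy group.

\begin{lem}\label{lem:bottom}
If $Y$ satisfies \emph{(D1)}, every monomorphism $X\rtarr Y$ is bijective on $\pi_{n_0}$.
\end{lem}
\begin{proof}
The group $A=\pi_{n_0}(X)$ is a non-zero $R$-submodule of $C=\pi_{n_0}(Y)$, and $A/pA\rtarr C/pC$ is injective for $p\in T$. If $C\subset\Q$, then $C/A$ is a torsion $R$-module. Its subgroup of elements killed by $p$ is isomorphic to the kernel of $A/pA\rtarr C/pC$, so $C/A=0$. If $C\subset\Z/p^\infty$ and $A\neq C$, then $A$ is finite and lies in $pC$, which contradicts the injectivity.
\end{proof}

\begin{lem}\label{lem:onto}
Let $Y$ have no detectable homotopy and let $n>n_0$. If $f\colon X\rtarr Y$ is bijective on $\pi_i$ for $i<n$, then it is surjective on $\pi_n$.
\end{lem}
\begin{proof}
Regard $f$ as an inclusion. The pair $(Y,X)$ is $(n-1)$-connected, and $M=\pi_n(Y,X)$ is the cokernel of $f$ on $\pi_n$. By (D2), it is a finitely generated $R$-module. Let $G=\pi_1(X)=\pi_1(Y)$ for spaces and $G=1$ for spectra. The relative Hurewicz theorem \cite[4.37]{Hatcher} identifies $H_n(Y,X;\F_p)$ with the coinvariants $(M/pM)_G$. The surjection $\pi_n(Y)\rtarr(M/pM)_G$ factors through $H_n(Y;\F_p)$, so (D3) gives $(M/pM)_G=0$ for all $p\in T$.

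If $G=1$, it follows that $M=0$. Otherwise $T=\{p\}$, and $G$ is a $\Z_{(p)}$-module by (D1). Every finite quotient of $G$ is then a $p$-group, so $G$ acts on the finite vector space $M/pM$ through a $p$-group. A non-zero representation of a finite $p$-group over $\F_p$ has non-zero coinvariants. Hence $M/pM=0$, and again $M=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Schur}]
By Lemmas \ref{lem:bottom} and \ref{lem:onto} and induction on $n$, a monomorphism into $Y$ is bijective on every $\pi_n$. The same induction applies to a self-map that is bijective on $\pi_{n_0}$, because a surjective endomorphism of a finitely generated $R$-module is injective.
\end{proof}

\section{The proof of Theorem \ref{thm:core}}\label{sec:core}

Let $Y$ be admissible and put $\pi=\pi_{n_0}(Y)$. We build $X$ one Postnikov section at a time.

\begin{lem}\label{lem:C}
There is a subgroup $C\subset\pi$ which is an indecomposable locally cyclic $R$-module and for which $C/pC\rtarr H_{n_0}(Y;\F_p)$ is injective for all $p\in T$. If $Y$ is a space, $C$ can be taken to be a cyclic $R$-module.
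\end{lem}
\begin{proof}
Let $Y$ be a spectrum. If $\pi$ is torsion free, choose $a\neq0$ in $\pi$ and take $C=\pi\cap\Q a$; then $\pi/C$ is torsion free. If $\pi$ contains a copy of some $\Z/p^\infty$, take that copy. In the remaining case, $\pi$ has $p$-torsion for some $p\in T$. Some element $c$ of $p$-power order lies outside $p\pi$, since otherwise successive division by $p$ would produce a copy of $\Z/p^\infty$. Take the subgroup generated by $c$.

If $Y$ is a simply connected space and $\pi$ is finitely generated over $R$, take an indecomposable cyclic summand.

Finally, let $T=\{p\}$ and let $g\in\pi$ have non-zero image in $H_{n_0}(Y;\F_p)$. Since roots of order prime to $p$ exist and are unique, there is a homomorphism $\Z_{(p)}\rtarr\pi$ that sends $1$ to $g$, and its kernel is an ideal. Take $C$ to be its image.
\end{proof}

Let $G=C$ if $Y$ is a space with $n_0=1$, and let $G=1$ otherwise. In the first case, $G$ acts on the groups $\pi_n(Y)$ through $C\subset\pi_1(Y)$. Cohomology is then taken with local coefficients, and $k$-invariants are the twisted ones of \cite{Robinson}.

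We start with the monomorphism $K(C,n_0)\rtarr Y[n_0]$. Let $n>n_0$, and suppose that we have constructed a monomorphism $P\rtarr Y[n-1]$ such that $\pi_{n_0}(P)=C$ and $P$ satisfies (D2). Let
$$k\in H^{n+1}(P;\pi_n(Y))$$
be the pullback of the $k$-invariant of $Y[n]\rtarr Y[n-1]$.

If $G=\Z_{(p)}$, there is nothing to add. The space $K(\Z_{(p)},1)$ is a two-dimensional telescope of circles and $n+1\geqslant3$, so $k=0$ when $P=K(\Z_{(p)},1)$. The map therefore lifts through the whole tower, and $K(\Z_{(p)},1)\rtarr Y$ is a core. From now on, assume that $G$ is finite.

\begin{lem}\label{lem:B}
There is a $G$-submodule $B\subset\pi_n(Y)$, finitely generated over $R$, and a class $k'\in H^{n+1}(P;B)$ that maps to $k$. If $T=\{p\}$, they can be chosen so that $\varphi_*(k')\neq0$ for every non-zero $G$-invariant homomorphism $\varphi\colon B\rtarr\F_p$.
\end{lem}
\begin{proof}
The ring $\Lambda=R[G]$ is Noetherian. We claim that there is a bounded below chain complex $D$ of finitely generated free $\Lambda$-modules such that
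$$H^{n+1}(P;M)\cong H^{n+1}(\Hom_\Lambda(D,M)),$$
naturally in the $\Lambda$-module $M$.

For spaces, the universal cover of $P$ has finite type. Its chain complex with coefficients in $R$ is thus a complex of free $\Lambda$-modules with finitely generated homology in each degree, and so is chain equivalent to such a $D$.

For spectra, $\Lambda=R$ is a principal ideal domain, and the chain complex of $P$ is equivalent to a sum of two-term free resolutions of its homology groups. For $i>0$, the group $H_i(K(C,0);\Z)=H_i(K(\Z,0);C)$ is finite. Indeed, $K(\Z,0)$ has finite integral homology in positive degrees, and multiplication by a non-zero integer on $C$ has finite kernel and cokernel. With (D2), this shows that $H_i(P;R)$ is finitely generated for $i>n_0$. The resolution of $H_{n_0}(P;R)$ lies in degrees less than $n+1$, and we obtain $D$ by discarding it.

If $T=\{p\}$, then $G$ is a $p$-group and $\Lambda$ is local, with maximal ideal $\mathfrak m$ and residue field $\F_p$. By splitting off contractible summands, we may then assume that $\partial D\subset\mathfrak mD$. This is the algebraic counterpart of the minimal cell structures of \cite[1.16]{BM}.

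Represent $k$ by a cocycle $z\colon D_{n+1}\rtarr\pi_n(Y)$. Let $B$ be its image, and let $k'$ be the class of $z\colon D_{n+1}\rtarr B$. If $\varphi\neq0$, then $\varphi z\neq0$. When $T=\{p\}$, the differential of $\Hom_\Lambda(D,\F_p)$ vanishes, so $\varphi z$ represents a non-zero class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Let $P'\rtarr P$ be the fibration with fiber $K(B,n)$ and $k$-invariant $k'$. Since $k'$ maps to $k$, the map $P\rtarr Y[n-1]$ is covered by a map $P'\rtarr Y[n]$ that induces the inclusion of $B$ on $\pi_n$. This continues the induction. Let $X$ be a CW approximation to the homotopy limit of the resulting tower. Then $X[n]\simeq P'$, the complex $X$ satisfies (D1) and (D2), and the map of towers gives a monomorphism $X\rtarr Y$.

Now let $T=\{p\}$ and take $u\in H^n(X;\F_p)=H^n(P';\F_p)$. Its restriction to $K(B,n)$ is a $G$-invariant homomorphism $\varphi\colon B\rtarr\F_p$, namely the evaluation of $u$ on $\pi_n(X)$. The transgression of $\varphi$ is $\pm\varphi_*(k')$, and it vanishes because $\varphi$ extends over $P'$. Hence $\varphi=0$. This proves (D3).
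\end{proof}

\begin{rem}\label{rem:start}
The induction can begin at any stage. Thus, if $Y$ is a $p$-local spectrum and $W\rtarr Y[m]$ is a core, then $Y$ has a core $X\rtarr Y$ with $X[m]\simeq W$.
\end{rem}

\section{The proof of Theorem \ref{thm:integral}}\label{sec:integral}

In this section $T$ is infinite, and all spectra are $(-1)$-connected and of finite type. Call such a spectrum \emph{torsion} if its homotopy groups are finite. Let $I(X)\subset[X,X]$ be the ideal of maps that are zero on $\pi_0$. Call $X$ \emph{rigid} if every element of $I(X)$ acts nilpotently on each $\pi_n(X)\otimes\Q$. We compare atomicity with rigidity, which has the advantage of surviving the construction of Lemma \ref{lem:fiber}.

\begin{lem}\label{lem:rigid}
If $Y$ is atomic and $\pi_0(Y)=R$, then $Y$ is rigid.
\end{lem}
\begin{proof}
Let $L$ be the quotient of $\pi_n(Y)$ by its torsion, and suppose that $x\in I(Y)$ is not nilpotent on $L$. Some coefficient of its characteristic polynomial, other than the leading one, is non-zero. Since $T$ is infinite, there is a $q\in T$ that does not divide this coefficient. Then $x$ is not nilpotent on the finite group $L/qL$, so some power $x^N$, $N\geqslant1$, acts on it as a non-zero idempotent. The map $1-x^N$ is the identity on $\pi_0$ but is not an equivalence, a contradiction.
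\end{proof}

The next lemma uses the standard telescope form of Fitting's lemma; compare \cite{AK} for the role of idempotents in questions of atomicity.

\begin{lem}\label{lem:Fitting}
If $X$ is rigid, $\pi_0(X)=R$, and $X$ has no non-trivial torsion retract, then $X$ is atomic.
\end{lem}
\begin{proof}
Let $x\in I(X)$. For large $N$, the group $x^N\pi_n(X)$ is finite. These groups therefore stabilize at a finite group $E_n$ on which $x$ is bijective, and $\pi_n(X)$ is the sum of $E_n$ and a submodule on which $x$ is nilpotent. Let $L$ be the homotopy limit of the tower of iterates of $x$, and let $L'$ be the telescope of $x$. The towers of homotopy groups are Mittag-Leffler. Hence $\pi_n(L)\cong E_n\cong\pi_n(L')$, and the composite $L\rtarr X\rtarr L'$ is an equivalence. Thus $L$ is a torsion retract of $X$, and all $E_n$ vanish.

It follows that $x$ is nilpotent on each $\pi_n(X)$, so that $1+x$ is an equivalence. Every self-map that is bijective on $\pi_0$ is the product of a unit of $R$ and a map of this form.
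\end{proof}

\begin{lem}\label{lem:split}
Every $X$ splits as $X'\vee F$, where $F$ is torsion and $X'$ has no non-trivial torsion retract.
\end{lem}
\begin{proof}
Put $X_0=X$. If $X_i$ has a non-trivial torsion retract, choose one, $F_i$, of least Hurewicz dimension $d_i$, and write $X_i\simeq X_{i+1}\vee F_i$. If the process stops, we are done.

Otherwise, $\bigoplus_i\pi_n(F_i)$ embeds in the finite torsion subgroup of $\pi_n(X)$ for each $n$, so $d_i$ tends to infinity. Hence $F=\bigvee F_i$ is torsion and is equivalent to $\prod F_i$. The inclusions and projections of the $F_i$ exhibit $F$ as a retract of $X$. If $X'$ is the fiber of $X\rtarr\prod F_i$, then $X_i\simeq X'\vee\bigvee_{j\geqslant i}F_j$ for all $i$. A non-trivial torsion retract of $X'$ would be a retract of every $X_i$, so its Hurewicz dimension would be at least every $d_i$. That is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
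Let $Y$ be minimal atomic. After a shift, we may assume that $n_0=0$. The $R$-module $\pi_0(Y)$ is cyclic, so it is finite or isomorphic to $R$.

Suppose that it is finite, and choose $q\in T$ that does not divide its order. Multiplication by $q$ is an equivalence of $Y$, so all $\pi_n(Y)$ are finite and $Y$ is the wedge of its primary parts. Let $p$ divide the order of $\pi_0(Y)$, and use Theorem \ref{thm:core} to choose a $p$-local core $X\rtarr Y_{(p)}$. The homotopy groups of $X$ are finite $p$-groups. Therefore $X$ also has no detectable homotopy relative to $T$, and $X\rtarr Y$ is a monomorphism. Since $X$ is atomic, this map is an equivalence.

Suppose that $\pi_0(Y)=R$. Only (D3) needs proof. If it fails, there is a map $u\colon Y\rtarr K(\F_p,n)$, with $n>0$ and $p\in T$, that is non-zero on $\pi_n$. Let $f\colon X\rtarr Y$ be its fiber, which is a rational equivalence. Since $pu=0$, there is a map $g\colon Y\rtarr X$ with $fg=p$. If $x\in I(X)$, then $fxg\in I(Y)$, and $fxg$ acts on rational homotopy as $p\,f_*x_*f_*^{-1}$. By Lemma \ref{lem:rigid}, $Y$ is rigid, and therefore so is $X$.

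Split $X\simeq X'\vee F$ as in Lemma \ref{lem:split}. Then $\pi_0(F)=0$ and $\pi_0(X')=R$. Elements of $I(X')$ extend by zero to elements of $I(X)$, so $X'$ is rigid. By Lemma \ref{lem:Fitting}, it is atomic. The composite $X'\rtarr X\rtarr Y$ is a monomorphism that is not surjective on $\pi_n$, which contradicts the minimality of $Y$.
\end{proof}

\section{The proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Two of the examples have only two homotopy groups. Below, $P^1$ means $\Sq^2$ if $p=2$, $\beta$ is the mod $p$ Bockstein, and $\delta$ is its integral lift.

\begin{exmp}
Let $T=\{p\}$. Let $Y$ be the space with $\pi_2=\Q$ and $\pi_3=\Q/R$ whose $k$-invariant is the quotient map in
$$H^4(K(\Q,2);\Q/R)=\Hom(\Q,\Q/R).$$
Then $Y$ is irreducible but not atomic.
\end{exmp}
\begin{proof}
A monomorphism $X\rtarr Y$ is bijective on $\pi_2$ by Lemma \ref{lem:bottom}. By naturality of $k$-invariants, the quotient map $\Q\rtarr\Q/R$ factors through $\pi_3(X)$, so the monomorphism is an equivalence. On the other hand, multiplication by $p$ on $\pi_2$ and by $p^2$ on $\pi_3$ respects the $k$-invariant. The resulting self-map is bijective on $\pi_2$ but not on $\pi_3$.
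\end{proof}

\begin{exmp}
Let $T$ contain $p$ and another prime. The spectrum $Y$ with $\pi_0=\F_p$, $\pi_{2p-2}=\Z_{(p)}$ and $k$-invariant $\delta P^1$ is minimal atomic but not irreducible.
\end{exmp}
\begin{proof}
The mod $p$ reduction $\beta P^1$ of the $k$-invariant is non-zero. Hence the two degrees of a self-map are congruent mod $p$, and $Y$ is atomic. For the same reason, if $X\rtarr Y$ is a monomorphism, then $\pi_{2p-2}(X)$ is not contained in $p\Z_{(p)}$. If $X$ is also atomic, every prime other than $p$ acts invertibly on it, so $\pi_{2p-2}(X)$ is an ideal of $\Z_{(p)}$. The monomorphism is then an equivalence. Since $\Z_{(p)}$ is not finitely generated over $R$, Corollary \ref{cor:irr} shows that $Y$ is not irreducible.
\end{proof}

One construction gives both (i) and (ii). The smallest prime makes a higher copy of $R$ indispensable. At each of the other primes, a further $k$-invariant forces self-maps to be invertible on that copy, and passage to any proper subobject destroys one of these constraints.

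Let $p$ be the smallest element of $T$, and assume that $T'=T\setminus\{p\}$ is non-empty. For spaces, put $r=2p$. For spectra, put $r=0$ and assume that $T$ is finite. Put $m=2p-2$ and $s=r+m$. For spaces we have $s+1<2r$, so in both cases the following groups are in the stable range:
$$H^{s+1}(K(R,r);R)=\Z/p,\qquad H^s(K(R,r);\F_q)=0\quad\text{for } q\in T'.$$
The first is generated by $\delta P^1\iota$, whose mod $p$ reduction is non-zero.

For a non-zero element $\kappa$ of the first group, let $Z(\kappa)$ be the fiber of $\kappa\colon K(R,r)\rtarr K(R,s+1)$. A map between two such complexes \emph{has degrees} $(e,d)$ if it is multiplication by $e$ on $\pi_r=R$ and by $d$ on $\pi_s=R$. A self-map with degrees $(e,d)$ exists if and only if $d\equiv e$ mod $p$.

Let $q\in T'$. After localization at $q$, the complex $Z(\kappa)$ becomes equivalent to the localization of $K(R,r)\times K(R,s)$. There are unique classes $x\in H^r(Z(\kappa);\F_q)$ and $y\in H^s(Z(\kappa);\F_q)$ that take the value $1$ on $1\in\pi_r$ and on $1\in\pi_s$, respectively. A map with degrees $(e,d)$ pulls them back to $ex$ and $dy$. We use them to define linearly independent classes $a_q$ and $b_q$ of a common degree $N_q>s+1$.

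For spaces, where $r$ and $s$ are even, put
$$a_q=x^{s(q-1)},\qquad b_q=y^{r(q-1)},\qquad N_q=rs(q-1).$$
For spectra, put $N_q=\sum_{i=1}^m(2q^i-1)$. Since $q$ is odd,
$$H_*(K(R,0);\F_q)\cong\F_q[\xi_1,\xi_2,\dots]\otimes E(\tau_1,\tau_2,\dots),$$
where $|\xi_i|=2q^i-2$ and $|\tau_i|=2q^i-1$. This contains $\tau_1\cdots\tau_m$ in degree $N_q$ and a power of $\xi_1$ in degree $N_q-m$. We may therefore choose Steenrod operations $\theta$ and $\theta'$ of these degrees such that $a_q=\theta x$ and $b_q=\theta'y$ are non-zero.

Define $\chi_q\colon R\rtarr\F_q$ by $\chi_q(d)=d^{q-1}$ for spaces and $\chi_q(d)=d$ for spectra. It vanishes exactly on $qR$. In both cases, a map with degrees $(e,d)$ pulls $a_q$ back to $\chi_q(e)a_q$ and $b_q$ back to $\chi_q(d)b_q$.

Fix $\kappa$, and let $Y$ be the fiber of the map
$$(a_q+b_q)_{q\in T'}\colon Z(\kappa)\rtarr\prod_{q\in T'}K(\F_q,N_q).$$
Then $Y[s]=Z(\kappa)$, and the homotopy of $Y$ above degree $s$ consists of one copy of $\F_q$ in degree $N_q-1$ for each $q\in T'$. Either $T$ is finite or $N_q$ tends to infinity with $q$, so $Y$ has finite type. The following result completes the proof of Theorem \ref{thm:sharp}.

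\begin{prop}
The complex $Y$ is minimal atomic but not irreducible.
\end{prop}
\begin{proof}
For $q\in T'$, the class $y$ is non-zero on $\pi_s(Y)$. By Lemma \ref{lem:fiber}, $Y$ is not irreducible.

Consider a self-map of $Y$ that has degrees $(e,d)$ on $Y[s]$, where $e$ is a unit. Then $d\equiv e$ mod $p$. Let $q\in T'$, and let the map act by $\lambda$ on $\F_q\subset\pi_{N_q-1}(Y)$. After localization at $q$, the only $k$-invariant of $Y$ above $Y[s]$ is $a_q+b_q$. Its naturality gives
$$\chi_q(e)a_q+\chi_q(d)b_q=\lambda(a_q+b_q).$$
Thus $\lambda=\chi_q(d)=\chi_q(e)\neq0$. No prime of $T$ divides $d$, so $d$ is a unit and the map is an equivalence. This shows that $Y$ is atomic.

Now let $f\colon X\rtarr Y$ be a monomorphism. It is bijective on $\pi_r$, and the image of $\pi_s(X)$ is an ideal $cR$. The class $\kappa$ comes from $H^{s+1}(K(R,r);cR)$ and is non-zero mod $p$, so $p$ does not divide $c$. We may therefore write $X[s]=Z(\kappa')$, with $\kappa'\neq0$, in such a way that $f[s]$ has degrees $(1,c)$. For $q\in T'$, the class
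$$k_q=f[s]^*(a_q+b_q)=a_q+\chi_q(c)b_q$$
is non-zero in $X[s]$ but vanishes in $X$. Hence $X\rtarr X[s]$ is not a mod $q$ cohomology isomorphism, and $\pi_{N_q-1}(X)$ must contain the copy of $\F_q$. It follows that $f$ is bijective on $\pi_i$ for all $i>s$. Consequently $X$ is the homotopy pullback of $Y\rtarr Y[s]$ along $f[s]$, that is, the fiber of
$$(k_q)_{q\in T'}\colon Z(\kappa')\rtarr\prod_{q\in T'}K(\F_q,N_q).$$

If $f$ is not an equivalence, some $\ell\in T'$ divides $c$. Put $d=\ell^t$, where $t=p-1$ for spaces and $t=\prod_{q\in T}(q-1)$ for spectra. Since $d\equiv1$ mod $p$, there is a self-map of $Z(\kappa')$ with degrees $(1,d)$. It fixes $k_q$ for $q\neq\ell$ because $\chi_q(d)=1$, and it fixes $k_\ell$ because $\chi_\ell(c)=0$. It therefore lifts to a self-map of $X$, which is bijective on $\pi_r$ but not on $\pi_s$. Thus $X$ is not atomic, and $Y$ is minimal atomic.
\end{proof}

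\section{Examples}\label{sec:examples}

Each case of Theorem \ref{thm:main} exhibits behavior that does not occur under the hypotheses of \cite{BM}.

\begin{exmp}
At the prime $p$, the Moore spectrum of $\Z/p^\infty$ is minimal atomic, although it is not of finite type.
\end{exmp}
\begin{proof}
It is the cofiber of the rationalization of the $p$-local sphere. Hence $\pi_1=0$, the groups $\pi_n$ are finite for $n\geqslant2$, and the mod $p$ homology is concentrated in degree $1$.
\end{proof}

\begin{exmp}
For $n\geqslant2$, the fiberwise $2$-localization $Y$ of $\RP^n\rtarr\RP^\infty$ is minimal atomic. It is not nilpotent if $n$ is even.
\end{exmp}
\begin{proof}
Here $\pi_1(Y)=\Z/2$, and the universal cover is the $2$-local $n$-sphere. In mod $2$ homology the covering map agrees with $S^n\rtarr\RP^n$, which is zero in positive degrees. This gives (D3). If $n$ is even, the generator of $\pi_1(Y)$ acts by $-1$ on $\pi_n(Y)=\Z_{(2)}$.
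\end{proof}

The next result explains why Theorem \ref{thm:integral} cannot be proved by constructing cores.

\begin{prop}
If $T$ is infinite and $Y$ is a minimal atomic spectrum of finite type, then $\pi_n(Y)$ is finite for $n>n_0$. In particular, the integral spectra $ku$ and $MU$ receive no monomorphism from a minimal atomic spectrum.
\end{prop}
\begin{proof}
An element of infinite order in $\pi_n(Y)$ has Hurewicz image of infinite order in the finitely generated module $H_n(Y;R)$. That image is non-zero mod $p$ for all but finitely many $p\in T$, which violates (D3) if $n>n_0$. The spectra $ku$ and $MU$ have $\pi_0=\pi_2=\Z$, $\pi_1=0$, and first $k$-invariant $\delta\Sq^2\neq0$. By Lemma \ref{lem:bottom} and naturality, the source of a monomorphism into either of them has non-zero, hence infinite, $\pi_2$.
\end{proof}

\section{The cores of $MSU$}\label{sec:MSU}

We now take $T=\{2\}$, and cohomology has coefficients in $\F_2$. We use two known results. By Pengelley \cite{Pengelley}, $MSU$ is a wedge of suspensions of $BoP$ and $BP$. The spectrum $BoP$ has Hurewicz dimension $0$, has no detectable homotopy, and has the same odd degree homotopy groups as $ko$; see also \cite[\S7]{BM} and \cite{Wilson}. By Conner and Floyd \cite{CF}, the odd degree homotopy of $MSU$ lies in the degrees $8k+1$, where it is an $\F_2$-vector space whose dimension is the number $P(k)$ of partitions of $k$; see also \cite{CLP}.

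\begin{lem}\label{lem:summand}
For $k=0$ and for each $k\geqslant2$, $\Sigma^{8k}BoP$ is a wedge summand of $MSU$.
\end{lem}
\begin{proof}
The homology of $MSU$ is even, so only even suspensions occur and the $BP$ summands contribute no odd homotopy. A summand $\Sigma^iBoP$ contributes one $\F_2$ in each degree $i+8j+1$ with $j\geqslant0$. Hence $8$ divides $i$, and the number of such summands with $i\leqslant8k$ is $P(k)$. Finally, $P(0)=1$ and $P(k)>P(k-1)$ for $k\geqslant2$.
\end{proof}

Let $U\in H^0(MSU)$ be the Thom class, and write $\iota$ for its pullback along any monomorphism. This is the unique non-zero class of degree $0$ in the source. We have $\Sq^{2i}U=c_iU$, which is zero for $i=1$ and non-zero for $i\geqslant2$. Since $BoP$ is a retract that carries the bottom cell, its cohomology satisfies
$$\Sq^2\iota=0\qquad\text{and}\qquad\Sq^{2i}\iota\neq0\quad\text{for } i\geqslant2.$$

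\begin{proof}[Proof of Theorem \ref{thm:MSU}]
Fix $k\geqslant2$. Let $v\in H^{8k}(MSU)$ be the pullback of $\Sigma^{8k}\iota$ along the projection to a summand $\Sigma^{8k}BoP$. Then $\Sq^2v=0$, and $v$ is non-zero on $\pi_{8k}(MSU)$. Since $\Sq^{8k}U$ vanishes on homotopy, the class
$$\Sq^{8k}U+v\colon MSU\rtarr K(\F_2,8k)$$
is also non-zero on $\pi_{8k}$. By Lemma \ref{lem:fiber}, its fiber $F_k\rtarr MSU$ is a monomorphism, and $F_k[8k-1]\simeq MSU[8k-1]$. The Adem relation
$$\Sq^2\Sq^{8k}=\Sq^{8k+2}+\Sq^{8k+1}\Sq^1$$
and the vanishing of $\Sq^1U$ show that, in $H^*(F_k)$,
$$\Sq^{8k+2}\iota=\Sq^2\Sq^{8k}\iota=\Sq^2v=0.$$

Passage to a Postnikov section preserves (D1), (D2) and (D3), so the map $BoP[8k-1]\rtarr F_k[8k-1]$ is a core. By Remark \ref{rem:start}, there is a core $X_k\rtarr F_k$ with $X_k[8k-1]\simeq BoP[8k-1]$. The composite $X_k\rtarr F_k\rtarr MSU$ is a core of $MSU$.

In $H^*(X_k)$ we have $\Sq^{8k+2}\iota=0$, so $X_k$ is not equivalent to $BoP$. Through degree $8k-1$, the cohomology of $X_k$ agrees with that of $BoP$, compatibly with Steenrod operations. If $2\leqslant j<k$, the class $\Sq^{8j+2}\iota$ is therefore non-zero in $X_k$, while it is zero in $X_j$. Thus $X_j$ and $X_k$ are not equivalent.
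\end{proof}

\end{document}
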